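\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title{Transverse instability without growing modes\\ for Euler-Korteweg solitons and phase boundaries}
\author{Claude}
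\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that planar waves of the 2D Euler-Korteweg system that have no growing modes can be destabilised by smooth perturbations carrying vorticity. A perturbation of size $\eps$ bends the wave by a fixed amount in a time of order $\eps^{-2}$. This holds for every grey soliton of quantum hydrodynamics and every transverse period, so there is no critical period. It also holds for slowly propagating liquid-vapour interfaces on wide cylinders and, up to an arbitrarily small change of the constitutive laws, for a large class of solitons on any cylinder.
\end{abstract}

\section{Introduction}

An inviscid isentropic fluid with internal capillarity is described by the Euler-Korteweg system
\begin{equation}\label{ek}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\nabla\mu(\rho)=0,
\end{equation}
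where $\mu(\rho)=g_0(\rho)-K(\rho)\Delta\rho-\frac12K'(\rho)|\nabla\rho|^2$. The capillarity $K>0$ and the bulk chemical potential $g_0$ are smooth functions of the density $\rho>0$. We work on the cylinder $\cC_L=\R_x\times(\R/L\mathbb Z)_y$. We write $\langle f\rangle$ for the mean of $f$ in $y$, and set $f^\sharp=f-\langle f\rangle$. Perturbations of $(\rho,u)$ are measured in $E^m=H^{m+1}\times(H^m)^2$, and $E=E^0$ is the energy space.

In its rest frame, a planar travelling wave is a nonconstant stationary solution $Q=(\br(x),(\bu(x),0))$ with limits $(\rho_\pm,u_\pm)$ at $\pm\infty$. Its mass flux $j=\br\bu$ is constant. We always assume that the fluid crosses the wave, and that the endstates are subsonic:
\begin{equation}\label{subsonic}
j>0,\qquad c_\pm^2:=\rho_\pm g_0'(\rho_\pm)>u_\pm^2 .
\end{equation}
The profile then converges exponentially, and is of one of two types \cite{BDDJ}. For a \emph{kink}, or diffuse phase boundary, $\br$ is monotone. For a \emph{soliton}, both endstates equal some $(\rho_\infty,u_\infty)$, and $\br$ may be taken even, with a single extremum. The solitons with this endstate form a family $(\rho_c,u_c)$ indexed by their speed, $Q$ having speed $0$. We only consider solitons that satisfy the one-dimensional stability condition
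\begin{equation}\label{slope}
\frac{d}{dc}\Big|_{c=0}\int_\R(\rho_c-\rho_\infty)(u_c-u_\infty)\,dx<0 .
\end{equation}
Kinks need no such condition to be stable in one dimension.

Benzoni-Gavage \cite{B2} and Rousset and Tzvetkov \cite{RT1} found that solitons have growing transverse modes. Paddick \cite{P} deduced nonlinear instability by Grenier's method \cite{Gr}, on the plane and on $\cC_L$ for $L$ above a critical period. Below that period the growing modes disappear, and kinks have none for any $L$ (see \cite{B3} and section 2). It is natural to expect stability in these cases. This is what happens for KP-I \cite{RT2}, and de Laire, Gravejat and Smets \cite{LGS} proved that the dark solitons of the Gross-Pitaevskii equation minimise the energy at fixed momentum on narrow cylinders. Those models have no smoothly distributed vorticity, whereas \eqref{ek} does. Its effect on the lifespan of small solutions is studied in \cite{A2}. We show that it can destroy the expected stability.

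\begin{defi}\label{def}
The wave $Q$ is \emph{unstable on $\cC_L$} if, for every $s$, there are $C,T,\delta_0,\eps_0>0$ with the following property. For $0<\eps<\eps_0$, system \eqref{ek} has a solution on $[0,T^\eps]\times\cC_L$, where $T^\eps=T\eps^{-2}$, such that $(\rho,u)-Q$ is continuous in time with values in every $E^m$, $C^{-1}\le\rho\le C$, and
\[
\|(\rho,u)(0)-Q\|_{E^s}\le C\eps,\qquad \|\rho^\sharp(T^\eps)\|_{L^2}\ge\delta_0,\qquad \|\rho^\sharp(T^\eps)\|_{L^\infty}\ge\delta_0 .
\]
\end{defi}

Such a solution stays smooth and free of vacuum, and it ends up far from every planar state. In particular, it is far from every translate of $Q$.

For kinks we consider van der Waals type laws. We call two distinct densities $\rho^0_-,\rho^0_+$, in either order, a \emph{Maxwell pair} if $g_0(\rho_-^0)=g_0(\rho_+^0)$, $g_0'(\rho^0_\pm)>0$, and the function $W_0(\rho)=\int_{\rho^0_-}^\rho(g_0-g_0(\rho_-^0))$ vanishes at $\rho^0_+$ and is positive strictly between the two. A static kink joins these states. By the implicit function theorem, it extends to a family $Q_j$ of kinks with small mass flux $j$.

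\begin{theo}\label{main}
\begin{enumerate}
\item[(a)] Let $\rho K(\rho)$ be constant and $g_0$ be affine and increasing, as in the hydrodynamic form of the Gross-Pitaevskii equation. Every soliton satisfying \eqref{subsonic} is unstable on $\cC_L$ for every $L>0$.
\item[(b)] Let $K$ be arbitrary and let $g_0$ have a Maxwell pair. For every sufficiently small $j>0$, there is $L_j$ such that $Q_j$ is unstable on $\cC_L$ for every $L\ge L_j$.
\item[(c)] Let $Q$ be a soliton satisfying \eqref{subsonic} and \eqref{slope}, with $(\rho_\infty-\br(0))\,(\rho K)'(\br(x))>0$ for all $x$. Let $L>0$. There are $K_1,g_1\in C_c^\infty$, possibly zero, such that for all small $t\ne0$ the same profile $Q$ is a soliton for the laws $(K+tK_1,g_0+tg_1)$, and is unstable on $\cC_L$.
\end{enumerate}
\end{theo}

Part (c) covers solitons of depression when the capillarity is constant. We do not know whether the change of laws can always be avoided. Part (b) covers both evaporation and condensation, and it fails for $j=0$. Indeed, the energy $\int\frac12\rho|u|^2+\frac12K|\nabla\rho|^2+W_0(\rho)$ is conserved, and exceeds that of the static kink by at least $\frac12\int K|\partial_y\rho|^2$. All three parts follow from a general criterion, Theorem \ref{crit}. To our knowledge, these are the first nonlinear instability results for spectrally stable solitons or kinks of \eqref{ek}.

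The mechanism is a resonance. The wave guides a neutral mode, which travels along it. A pattern of vorticity of amplitude $\eps^2$ and length $\eps^{-2}$ has norm $\eps$. As it is carried through the wave, it forces the mode for a time $\eps^{-2}$, which is enough to produce an amplitude of order one. However, the frequency of the mode changes as it grows, and the forcing must follow this change. The same principle underlies autoresonance in oscillators \cite{FF}. We do not try to compute the right pattern in advance. We prescribe the vorticity \emph{at the moment it crosses the wave}, in a frame attached to the mode, and recover the initial data as a fixed point. Prescribing vorticity along trajectories inside a fixed point argument is an idea from the control theory of perfect fluids \cite{Co}.

\medskip
\noindent\textbf{Outline of the proof.} In section 2 we state the criterion, draw its linear consequences, and check it in the three cases above. In section 3 we prove it. The main estimate there says that, in the frame of the mode, the time derivatives of the solution stay of size $\eps^2$, although the perturbation itself reaches order one. A degree argument then provides the initial data.

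\section{Linear analysis}

Let $\PP$ be the Leray projector on $\cC_L$, and $\PP^\perp=\mathrm{Id}-\PP$. A field $z$ is \emph{potential} if $\PP z=0$, that is, if $\curl z=0$ and $\langle z_2\rangle=0$. We write $z^\perp=(-z_2,z_1)$. In a frame moving with velocity $c\in\R^2$, an irrotational solution $U=(\rho,h)$ satisfies $\partial_tU=J\cG(U,c)$, where
\[
\cG(U,c)=\big(\tfrac12|b|^2+\mu(\rho),\ \rho b\big),\qquad b=h-c,\qquad J(f_1,f_2)=(-\dv f_2,-\nabla f_1).
\]
The differential of $\cG$ in $U$ is the symmetric operator
\[
H(r,z)=(\cM r+b\cdot z,\ \rho z+rb),\qquad \cM=-\dv(K\nabla\cdot)+g_0'-K'\Delta\rho-\tfrac12K''|\nabla\rho|^2 .
\]
For $\sigma\ge0$, let $c_*=(0,\sigma)$ and $b_*=(\bu,-\sigma)$. Let $H_*$ be the value of $H$ at $(Q,c_*)$, and $\Lambda=JH_*$. On perturbations with density $e^{iky}r(x)$ and velocity potential $e^{iky}\vp(x)$, the quadratic form of $H_*$ is $L$ times
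\[
\hh_{k,\sigma}(r,\vp)=\int_\R K|r'|^2+(\bar m+k^2K)|r|^2+\br(|\vp'|^2+k^2|\vp|^2)+2\re\big(\overline r\,(\bu\vp'-ik\sigma\vp)\big)\,dx .
\]
Here $K=K(\br)$, and $\bar m$ is the zero order coefficient of $\cM$ at $\br$. We also use the travel time $\theta(x)=\int_0^x dx'/\bu(x')$.

We say that a pair $k,\sigma>0$ is \emph{resonant} if the following conditions hold.
\begin{itemize}
\item[(H1)] The forms $\hh_{k,0}$ and $\hh_{nk,\sigma}$, $n\ge2$, are positive on $H^1(\R;\mathbb C^2)$. The form $\hh_{k,\sigma}$ is nonnegative, and its kernel is spanned by one nonzero element $(r_*,\vp_*)$.
\item[(H2)] $(u_\pm\xi-\sigma k)^2<(\xi^2+k^2)\big(c_\pm^2+\rho_\pm K(\rho_\pm)(\xi^2+k^2)\big)$ for all $\xi\in\R$.
\item[(H3)] $\displaystyle\Gamma:=\int_\R\br\,\vp_*\,e^{-ik\sigma\theta}\,dx\neq0$.
\end{itemize}
Condition (H2) says that $\hh_{k,\sigma}$ is coercive when its coefficients are frozen at $\pm\infty$. It remains true when $k$ is replaced by $nk$. It implies that the corresponding operators have positive essential spectrum, and that $(r_*,\vp_*)$ decays exponentially with all its derivatives. Note that $r_*\neq0$.

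\begin{theo}\label{crit}
Let $Q$ satisfy \eqref{subsonic}, and also \eqref{slope} if it is a soliton. If there is a resonant pair $(k,\sigma)$ with $k\in\frac{2\pi}L\mathbb N$, then $Q$ is unstable on $\cC_L$.
\end{theo}

\begin{propo}\label{verif}
The hypotheses of Theorem \ref{crit} hold in each of the cases (a), (b), (c) of Theorem \ref{main}.
\end{propo}

Let us recall why there are no growing transverse modes when $\hh_{l,0}>0$ for all $l\in\frac{2\pi}L\mathbb Z\setminus\{0\}$. The vorticity of a mode $e^{\lambda t+ily}$ is a multiple of $\br e^{-\lambda\theta}$, so it vanishes if $\re\lambda>0$. Potential solutions conserve $\hh_{l,0}$, so they cannot grow. This positivity holds for solitons when $L$ is small. It holds for kinks for every $L$, because $\hh_{0,0}\ge0$.

\subsection{Coercivity, and coupling with the vorticity}

Let $(k,\sigma)$ be resonant and $L=2\pi/k$. Write
\[
e=e_1+ie_2=\big(e^{iky}r_*,\nabla(e^{iky}\vp_*)\big),
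\]
with $e_1,e_2$ real. Then $\Lambda e_i=0$, $\partial_ye_1=-ke_2$ and $\partial_ye_2=ke_1$. From now on, pairs $W=(r,z)$ have a potential second component, and $\vp$ is the function with $\langle\vp\rangle=0$ and $\nabla\vp=z^\sharp$. The bilinear form
\[
\cS(W,\tilde W)=\int_{\cC_L}r\tilde\vp-\vp\tilde r
\]
is bounded on $L^2$, and $\cS(Jf,W)=(f,W)$ when $\langle W\rangle=0$. Since $\hh_{k,\sigma}=\hh_{k,0}+2k\sigma\im\int\overline r\vp$, condition (H1) gives $\cS(e_1,e_2)=L\im\int\overline{r_*}\vp_*\ne0$. Define
\[
\ell_0(W)=\int\br'r,\qquad \ell_1(W)=\frac{\cS(W,e_2)}{\cS(e_1,e_2)},\qquad \ell_2(W)=-\frac{\cS(W,e_1)}{\cS(e_1,e_2)} .
\]
For a soliton let $\ell_3(W)=\int(\bu-u_\infty)r+(\br-\rho_\infty)z_1$, and for a kink let $\ell_3=0$. The forms $\ell_1,\ell_2$ vanish on functions of $x$ alone. For $i,i'\in\{1,2\}$,
\begin{equation}\label{ell}
\ell_i(e_{i'})=\delta_{ii'},\qquad \ell_i\circ\Lambda=0,\qquad \ell_2(\partial_yW)=-k\ell_1(W).
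\end{equation}

\begin{lemma}\label{coer}
There is $C$ such that $(H_*W,W)\ge C^{-1}\|W\|_E^2-C\sum_{i=0}^3\ell_i(W)^2$.
\end{lemma}

\begin{proof}
Expand $W$ in Fourier series in $y$. For the mean we use the one-dimensional result of \cite{BDDJ}, in the form stated in \cite[section 4.1]{A1}: the form has $Q'$ in its kernel, and is coercive on the vectors of $\ker\ell_3$ orthogonal to $Q'$. This orthogonality may be replaced by $\ell_0=0$, since $\ell_0(Q')\ne0=\ell_3(Q')$. By (H1) and (H2), $\hh_{k,\sigma}$ is coercive on any closed complement of its kernel, and $\hh_{nk,\sigma}$ is coercive for $n\ge2$. For large $n$, Young's inequality gives coercivity in $E$ with a uniform constant.
\end{proof}

For a divergence-free field $v$, set
\[
F(v,U)=-\big(v\cdot\nabla\rho,\ \PP^\perp(2v\cdot\nabla h-v\dv h)\big).
\]
The field $b\cdot\nabla v-v\cdot\nabla b+v\dv b$ is a perpendicular gradient. Therefore
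\begin{equation}\label{Fid}
F(v,U)=-\big(\dv(\rho v),\ \PP^\perp(b\cdot\nabla v+v\cdot\nabla b)\big).
\end{equation}
We identify vector fields with one-forms, and denote the Lie derivative by $\cL_w\beta=w\cdot\nabla\beta+\sum_i\beta_i\nabla w_i$. Given a smooth field $\beta_0$ supported in $|x|\le1$, let $\beta_*^\pm$ be the solution of $\cL_{b_*}\beta_*^\pm=\pm\beta_0$ supported in $\pm x\ge-1$. These fields are bounded with all their derivatives. Put $v_*=\PP(\beta_*^++\beta_*^-)$.

\begin{lemma}\label{coupling}
One can choose $\beta_0$ so that $\ell_1(F(v_*,Q))=1$.
\end{lemma}

\begin{proof}
Take $\beta_0=(\re(f(x)e^{iky}),0)$. Solving the transport equation for the curl gives
\[
\curl v_*=\br\re\big(z_0e^{ik(y+\sigma\theta)}\big),\qquad z_0=-\frac{ik}j\int fe^{-ik\sigma\theta}dx .
\]
The number $z_0\in\mathbb C$ is arbitrary. It thus suffices to show that $\cS(F(v,Q),\overline e)\ne0$ for the complex field $v=\nabla^\perp\Delta^{-1}\omega$, where $\omega=\br e^{ik(y+\sigma\theta)}$.

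We have $\omega b_*^\perp=\nabla B_0$ with $B_0=je^{ik(y+\sigma\theta)}/(ik)$. So \eqref{Fid} reads $F(v,Q)=J(b_*\cdot v+B_0,\br v)$. Write $e=(r,\nabla\vp)$. The field $\br\nabla\vp+rb_*$ is divergence-free, and equals $\nabla^\perp\psi$ with $-ik\psi=\br\partial_x\vp+\bu r$. Hence
\[
\cS(F(v,Q),\overline e)=\int B_0\overline r-\omega\overline\psi=\frac{iL}k\int_\R\br^2\,\overline{\vp_*'}\,e^{ik\sigma\theta}dx=-\frac{Lj}\sigma\,\overline\Gamma .
\]
For the last equality, integrate the equation $(\br\vp_*'+\bu r_*)'=k^2\br\vp_*+ik\sigma r_*$ against $e^{-ik\sigma\theta}$. We conclude by (H3).
\end{proof}

\subsection{Proof of Proposition \ref{verif} (a): grey solitons}

After scaling, $K=1/\rho$, $g_0=4(\rho-1)$ and $\rho_\infty=1$. The solitons are
\[
\br=1-a^2\sech^2(ax),\qquad \bu=2b/\br,\qquad a,b>0,\quad a^2+b^2=1 .
\]
In this subsection $b$ denotes this number. The derivative in \eqref{slope} equals $-4a$. We show that every sufficiently large $k$ belongs to a resonant pair, which settles the case of every $L$.

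\medskip\noindent\emph{The guided mode.} Let $Y=ia\tanh(ax)$ and $S_\pm=b\pm Y$. Then $\br=S_+S_-$, $Y'=i(a^2+Y^2)$ and $\theta=(x+iY)/(2b)$. Set $\Omega=k\sigma=k^2+\lambda$, and use the linearised Madelung transform
\[
p=\tfrac12S_+(r/\br+i\vp),\qquad q=\tfrac12S_-(r/\br-i\vp).
\]
Then $\frac12\hh_{k,\sigma}$ is the quadratic form of the system
\begin{equation}\label{bdg}
(L_+-\lambda)p+2S_+^2q=0,\qquad (L_-+2k^2+\lambda)q+2S_-^2p=0,
\end{equation}
where $L_\pm=-\partial_x^2\mp2ib\partial_x+4\br-2$. The lowest eigenvalue of $L_+$ is simple and isolated. It is $\lambda_0=2-b^2-\nu^2a^2$, with eigenfunction
\[
p_0=e^{-ibx}\sech^\nu(ax),\qquad \nu=\tfrac12(\sqrt{17}-1).
\]
For large $k$ and bounded $\lambda$, eliminating $q$ leaves the operator $L_+-\lambda+O(k^{-2})$, the error being bounded on $L^2$. So there is $\lambda=\lambda_0+O(k^{-2})$ for which $\hh_{k,\sigma}$ is nonnegative with a one-dimensional kernel, and (H2) holds. The other forms in (H1) are positive, because $k^2$ is large and $n^2k^2-n\Omega\ge k^2$ for $n\ge2$.

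Perturbation theory for a simple eigenvalue gives $\lambda=\lambda_0+k^{-2}\lambda_1+O(k^{-4})$ and
\begin{equation}\label{exp}
p=p_0(1+k^{-2}f)+O(k^{-4}),\qquad \Omega q=-S_-^2p+\tfrac12k^{-2}(L_--\lambda)(S_-^2p)+O(k^{-4}),
\end{equation}
in every Sobolev norm with weight $(1+x^2)^{1/2}$. Here $-f''-2i\nu Yf'=\lambda_1+2\br^2$, which is solved by
\[
f'=-iA_1Y+iA_3Y^3,\qquad A_3=\frac2{2\nu+3},\qquad A_1=\frac{4b^2+3a^2A_3}{2\nu+1}.
\]

These expansions also hold on each horizontal line of the strip $|\im x|<\pi/(2a)$. Indeed, $p$ and $q$ solve a linear differential equation whose coefficients are holomorphic in this strip. So they extend holomorphically, and decay exponentially in closed substrips. On each line of such a substrip, \eqref{bdg} gives $\|q\|\le Ck^{-2}\|p\|$ and then $\|p'\|\le C\|p\|$ in the weighted norms, uniformly in $k$. Gr\"onwall's lemma in the variable $\im x$ now bounds $p$. The expansion of $q$ follows from the second equation. The remainder $\tilde p$ in the expansion of $p$ satisfies $\|\tilde p'\|\le C\|\tilde p\|+Ck^{-4}$, and Gr\"onwall's lemma applies again.

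\medskip\noindent\emph{The coefficient $\Gamma$.} We have $i\br\vp_*=S_-p-S_+q$ and $S_-p=2b\theta'p/S_+$. An integration by parts gives
\[
i\Omega\Gamma=\int Ge^{-i\Omega\theta}dx,\qquad G=-2ib(p/S_+)'-\Omega S_+q=G_0+k^{-2}G_1+O(k^{-4}).
\]
With $P_0=p_0/S_+$, we have
\[
G_0=-2ibP_0'+\br^2P_0,\qquad \frac{P_0'}{P_0}=i\,\frac{(\nu-1)Y(Y+b)-1}{b+Y}.
\]
Let $x_*=-iy_*$, where $y_*=a^{-1}\arctan(b/a)$. At this point $Y=b$, $Y'=i$, $\theta'=0$ and $\theta''=-i$. The only zero of $S_+$ in the strip is $-x_*$, so we may move the contour to $\R+x_*$. On this line,
\[
2b\im\theta(t+x_*)=-y_*+\frac{a\sin(2ay_*)}{\cosh(2at)+\cos(2ay_*)}
\]
is strictly decreasing in $|t|$. By Laplace's method,
\[
(\Omega/2\pi)^{1/2}e^{i\Omega\theta(x_*)}\,i\Omega\Gamma\longrightarrow G_0(x_*)=\big(2(\nu-1)b^2-1\big)P_0(x_*).
\]
This proves (H3) for large $k$, unless $b^2=1/(2\nu-2)=(3+\sqrt{17})/8$.

For this last speed we go one order further. Now
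\[
G_0/\theta'=P_0\Big(2b(b^2-Y^2)-\frac{2(Y+2b)}{(b+Y)^2}\Big)
\]
is regular on the line, and we may integrate the term $G_0$ by parts once more. We obtain
\[
(\Omega/2\pi)^{1/2}e^{i\Omega\theta(x_*)}\,i\Omega^2\Gamma\longrightarrow\big(-i(G_0/\theta')'+G_1\big)(x_*).
\]
Since $P_0'(x_*)=0$, the first term is $(b^{-2}-4b^2)P_0(x_*)$. By \eqref{exp}, the second is $(-2ibf'(x_*)-4b^2)P_0(x_*)$. The limit is therefore
\[
\big(b^{-2}-8b^2-2b^2A_1+2b^4A_3\big)P_0(x_*).
\]
The bracket is negative, because $7/8<b^2<1$, $A_1>0$ and $A_3<1/2$. \qed

\subsection{Proof of Proposition \ref{verif} (b): phase boundaries}

The guided mode is here a diffuse version of the surface wave found by Benzoni-Gavage on sharp interfaces \cite{B1}. We write $[f]=f_+-f_-$.

\medskip\noindent\emph{The lowest eigenvalue.} For $k>0$, minimising $\hh_{k,\sigma}$ over $\vp$ leaves the form of a self-adjoint operator
\[
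\mathcal T=-\partial_xK\partial_x+\bar m+k^2K+O(j^2+\sigma^2),
\]
where the error is bounded on $L^2$ uniformly in $k$. For the static kink, $-\partial_xK\partial_x+\bar m$ is nonnegative, and $0$ is a simple isolated eigenvalue with eigenfunction $\br'$. So, for small $(k,\sigma,j)$, the operator $\mathcal T$ has one small eigenvalue $\eta(k,\sigma,j)$, and the rest of its spectrum is positive. With $kI=\br\vp'+\bu r$ and $\cM_0=-\partial_xK\partial_x+\bar m-\bu^2/\br$, the eigenvalue problem reads
\begin{equation}\label{ode}
(\cM_0+k^2K)r+k(\bu I/\br-i\sigma\vp)=\eta r,\qquad \br\vp'=kI-\bu r,\qquad I'=k\br\vp+i\sigma r .
\end{equation}
Note that $\cM_0\br'=0$ for every $j$.

Each limit of this system at $\pm\infty$ has two exponents that stay away from zero and have real parts of opposite signs. On the complementary invariant plane, its matrix is $k$ times an analytic matrix with eigenvalues close to $\pm1$. At $k=\eta=0$ that matrix is, in the variables $(\vp,I)$,
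\[
\frac1{d_\pm}\begin{pmatrix}-i\sigma u_\pm&c_\pm^2/\rho_\pm\\ \rho_\pm(d_\pm-\sigma^2)&-i\sigma u_\pm\end{pmatrix},\qquad d_\pm=c_\pm^2-u_\pm^2 .
\]
The eigenvalue and eigenvector that give decay at $\pm\infty$ are
\begin{equation}\label{slow}
\lambda_\pm=\frac{-i\sigma u_\pm\mp c_\pm\sqrt{d_\pm-\sigma^2}}{d_\pm},\qquad I_\pm=\mp Z_\pm\vp_\pm,\qquad Z_\pm=\frac{\rho_\pm}{c_\pm}\sqrt{d_\pm-\sigma^2}.
\end{equation}

We use the conjugation lemma \cite{MZ}. On a half-line, a linear system with exponentially converging coefficients is conjugate to its limit by a matrix $\mathrm{Id}+O(e^{-\kappa|x|})$, which locally inherits the analytic or continuous dependence on parameters. The two planes of decaying solutions of \eqref{ode} thus extend to $k=0$, analytically in $(k,\sigma,\eta)$ and continuously in $j$.

At $k=\sigma=j=0$ the system decouples. The determinant of the two planes is then a nonzero multiple of the Wronskian for $\cM_0-\eta$, which has a simple zero at $\eta=0$. It follows that $\eta(k,\sigma,j)$ and its eigenfunction extend to $k=0$ with the same regularity.

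At $k=0$ we have $\eta=0$, with $r=\br'$, $\vp=\bu+\text{const}$ and $I=i\sigma\br+\text{const}$. The two constants are fixed by \eqref{slow}. In particular,
\begin{equation}\label{jump}
[\vp]=[u],\qquad [I]=i\sigma[\rho].
\end{equation}
Pair the first equation of \eqref{ode} with $\br'$, divide by $k$, and let $k\to0$. We get
\[
\|\br'\|_{L^2}^2\,\partial_k\eta(0,\sigma,j)=-[I\vp]=Z_+\vp_+^2+Z_-\vp_-^2=\frac{Z_+Z_-[u]^2-\sigma^2[\rho]^2}{Z_++Z_-}=:D(\sigma).
\]
Thus $\eta=kD/\|\br'\|_{L^2}^2+k^2\eta_2(k,\sigma,j)$, with $\eta_2$ continuous. Taking $\sigma=j=0$ shows that $\eta_2(0,0,0)=\int K\br'^2/\int\br'^2>0$.

\medskip\noindent\emph{Choice of the pair.} Choose $k_1$, and then $\sigma_1$ and $j_1$, so small that the following holds for $0\le\sigma\le\sigma_1$ and $j\le j_1$: $\eta_2>0$ when $k\le k_1$, and $\mathcal T>0$ when $k\ge k_1$. For small $j>0$, the function $D$ changes sign once, from positive to negative, at some $\sigma_0\in(0,\sigma_1)$ with $\sigma_0=O(j)$. Fix such a $j$, and let
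\[
\sigma(k)=\sup\{\sigma\ge0:\ \hh_{k,\sigma}\ge0\}.
\]
The expansion of $\eta$ shows that $\sigma(k)\to\sigma_0$ as $k\to0$, and that $\inf_{k\ge k'}\sigma(k)>\sigma_0$ for every $k'>0$.

For large $L$, the minimum of $\sigma(k)$ over the positive multiples of $2\pi/L$ is therefore attained at finitely many points. Let $k$ be the largest of them, and let $\sigma=\sigma(k)$. Then $(k,\sigma)\to(0,\sigma_0)$ as $L\to\infty$. The forms are affine in $\sigma$ and positive at $\sigma=0$, so (H1) holds. Condition (H2) holds because $u_\pm^2+\sigma^2<c_\pm^2$.

\medskip\noindent\emph{The coefficient $\Gamma$.} At $\sigma=\sigma_0$, the eigenvectors \eqref{slow} can be written
\[
(\vp_\pm,I_\pm)=X_\pm\,(u_\pm\lambda_\pm-i\sigma,\ j-i\sigma\rho_\pm\lambda_\pm),\qquad X_\pm\in\mathbb C .
\]
As $L\to\infty$, only the slowly decaying tails contribute to $k\Gamma$, and
\[
k\Gamma\longrightarrow\frac{\rho_-\vp_-}{\lambda_--i\sigma/u_-}-\frac{\rho_+\vp_+}{\lambda_+-i\sigma/u_+}=j(X_--X_+).
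\]
Suppose that $X_+=X_-=X$. Then \eqref{jump} becomes
\[
X(\rho_-\lambda_+-\rho_+\lambda_-)=-[\rho]=X(\rho_+\lambda_+-\rho_-\lambda_-),
\]
which forces $\lambda_++\lambda_-=0$. This is impossible, since $\im\lambda_\pm<0$. So (H3) holds for large $L$. \qed

\subsection{Proof of Proposition \ref{verif} (c): other solitons}

\emph{The guided mode.} Let $a(x)=(\br K(\br))^{1/2}$. By assumption, $a$ is even, increases strictly on $\R^+$, and satisfies $a''(0)>0$. Set $\Omega=k\sigma$ and $p,q=(\sqrt Kr\pm i\sqrt{\br}\,\vp)/\sqrt2$. Then
\[
\hh_{k,\sigma}=\int|p'|^2+|q'|^2+\Big(k^2-\frac\Omega a\Big)|p|^2+\Big(k^2+\frac\Omega a\Big)|q|^2+O\big(\|(p,q)\|_{H^1}\|(p,q)\|_{L^2}\big).
\]
The error is at most $k^{-1/2}\|(p',q')\|_{L^2}^2+Ck^{1/2}\|(p,q)\|_{L^2}^2$.

Take $\Omega=a(0)(k^2+\lambda k)$ with $\lambda$ bounded. By the harmonic approximation at a nondegenerate well \cite{Si}, the two lowest min-max values are $k(\omega_0-\lambda+o(1))$ and $k(3\omega_0-\lambda+o(1))$, where $\omega_0=(a''(0)/2a(0))^{1/2}$. For large $k$ we can thus choose $\lambda$ so that the first is zero and the second is positive. The rest of (H1), and (H2), follow from the displayed formula.

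Fix a large $k\in\frac{2\pi}L\mathbb N$. If $\Gamma\neq0$, we take $K_1=g_1=0$. Assume from now on that $\Gamma=0$.

\medskip\noindent\emph{Changing the laws.} Let $K_1$ be smooth and supported strictly between $\br(0)$ and $\rho_\infty$. Define $g_1$ by $g_1(\br)=K_1(\br)\br''+\frac12K_1'(\br)\br'^2$. Then $Q$ remains a solution for the laws $(K+tK_1,g_0+tg_1)$. Since the identity $\cM_0\br'=0$ is preserved, the form $\hh_{k,\sigma}$ changes by $t\int K_1(\br)\mathfrak q(r,r)$, where
\[
\mathfrak q(r,\tilde r)=\Big(r'-\frac{\br''}{\br'}r\Big)\overline{\Big(\tilde r'-\frac{\br''}{\br'}\tilde r\Big)}+k^2r\overline{\tilde r}.
\]
We have $\partial_\sigma\hh_{k,\sigma}(r_*,\vp_*)\ne0$. So $\sigma$ and the kernel continue smoothly in $t$, and (H1), (H2) and \eqref{slope} persist. It remains to find $K_1$ for which $\dot\Gamma=d\Gamma/dt|_{t=0}$ is nonzero.

Let $\mathcal H$ be the operator associated with $\hh_{k,\sigma}$. Its exponents at infinity are the roots $z$ of
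\[
\rho_\infty(k^2-z^2)\big(K(\rho_\infty)(k^2-z^2)+g_0'(\rho_\infty)\big)+(u_\infty z-i\Omega)^2=0 .
\]
They satisfy
\begin{equation}\label{roots}
z=\pm k\sqrt{1\pm a(0)/a(\infty)}+o(k),
\end{equation}
with independent signs. Let $\xi=\Omega/u_\infty$, which is of order $k^2$, and let $\kappa_0$ be the decay rate of $\br-\rho_\infty$. A computation gives
\[
\mathcal H(0,e^{i\Omega\theta})=\Big(0,\ \br e^{i\Omega\theta}\big(k^2+\Omega^2\br^2/j^2-2i\Omega\br'/j\big)\Big).
\]
Since $\Gamma=0$, we can solve $\mathcal H(\tilde r,\tilde\vp)=(0,\br e^{i\Omega\theta})$ by adding a decaying correction to $(0,e^{i\Omega\theta})/(k^2+\xi^2)$. As $x\to\pm\infty$, the source term for this correction is equivalent to a nonzero multiple of $(0,e^{(i\xi\mp\kappa_0)x})$. For that exponent, the off-diagonal symbol $u_\infty z-i\Omega=\mp u_\infty\kappa_0$ does not vanish. By \eqref{roots}, the decaying homogeneous solutions decay faster. Hence
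\[
\tilde r\sim C_\pm e^{(i\xi\mp\kappa_0)x}\quad\text{as }x\to\pm\infty,\qquad C_\pm\ne0,
\]
and this relation can be differentiated.

Differentiate the equation for $(r_*,\vp_*)$ in $t$, and pair it with $(\tilde r,\tilde\vp)$. This gives $\dot\Gamma=-\int K_1\mathfrak q(r_*,\tilde r)+C\dot\sigma$, with $C$ independent of $K_1$. Moreover, $\dot\sigma$ is a fixed multiple of $\int K_1\mathfrak q(r_*,r_*)$. Adding a multiple of $(r_*,\vp_*)$ to $(\tilde r,\tilde\vp)$, we may therefore assume that $C=0$.

Suppose that $\dot\Gamma=0$ for every $K_1$. Then $\mathfrak q(r_*,\tilde r)$ is an odd function. The form $\hh_{k,\sigma}$ is invariant under $(r,\vp)\mapsto(\overline r(-x),-\overline\vp(-x))$, so we may normalise $r_*(-x)=\overline{r_*(x)}$. Translate $(r_*,\vp_*)$ by $2\pi n/\xi$ and normalise its Cauchy data at $0$. Along a subsequence $n\to\infty$, it converges to a nonzero solution $(r_\infty,\vp_\infty)$ of the limit system, and that system forces $r_\infty\neq0$. In the limit, oddness gives
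\[
\overline{C_+}\,e^{-i\xi x}f+\overline{C_-}\,e^{i\xi x}\overline f=0,\qquad f=k^2r_\infty-i\xi(r_\infty'+\kappa_0r_\infty).
\]
The exponents occurring in $f$ are $O(k)$, which is much less than $\xi$. So the two terms are linearly independent unless $f=0$. But $f=0$ makes $r_\infty$ an exponential with exponent $-\kappa_0-ik^2/\xi=O(1)$, which contradicts \eqref{roots}. \qed

\section{Nonlinear instability}

We now prove Theorem \ref{crit}. By periodic extension we may assume that $L=2\pi/k$. We may also assume that $s=2N$ with $N\ge3$ an integer.

We use the local theory of Benzoni-Gavage, Danchin and Descombes \cite{BDD}. It is written on $\R^d$, and its proof by energy estimates is the same on the cylinder. For $m\ge4$, data in $Q+E^m$ with density bounded below give a unique local solution, which depends continuously on the data. On a bounded time interval where $1/\rho$ and the $E^4$ norm of the perturbation are bounded, the $E^m$ norm is bounded in terms of these bounds and of its initial value, and the solution can be continued.

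\subsection{Construction of the perturbation}

Let $M$ be large and let $\delta$ be small depending on $M$. Take
\[
0<\eps\le\delta,\qquad 0\le\tau\le\delta\eps^{-2},\qquad \alpha(t)=\eps+\eps^2t .
\]
Thus $\eps\le\alpha\le2\delta$ on $[0,\tau]$. The constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $M,\delta,\eps,\tau$. Constants that depend on $M$ are written $C_M$, and $C_M\delta$ is always assumed small.

We consider the initial data
\begin{equation}\label{data}
Q+\eps e_1+(0,v_0),\qquad v_0\in X:=\PP H^{s+6}.
\end{equation}
We observe the solution in a frame with position $\gamma(t)\in\R^2$ and velocity $c=\gamma'$, where $\gamma(0)=0$. In this frame, put
\[
v=\PP(u-(\bu,0)),\qquad h=u-v,\qquad U=(\rho,h),\qquad w=u-c,\qquad \omega=\curl v .
\]
By \eqref{Fid}, system \eqref{ek} becomes
\begin{equation}\label{sys}
\partial_tU=J\cG(U,c)+\mathcal F,\qquad \partial_tv=-\PP(\omega w^\perp),
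\end{equation}
where
\[
\mathcal F=F(v,U)+(0,\nabla p),\qquad p=-\sum_{i,l}\Delta^{-1}\partial_i\partial_l(v_iv_l).
\]
The frame and the amplitude $A$ of the mode are defined by
\begin{equation}\label{orth}
\ell_0(U-Q)=\ell_2(U-Q)=0,\qquad A=\ell_1(U-Q).
\end{equation}
We write $V_n=\partial_t^nU$.

Let $B_x=(x-1,x+1)\times\R/L\mathbb Z$. At each time we use the local norms
\[
|f|_{m,x}=\sum_{2i\le m}\|\partial_t^if\|_{H^{m-2i}(B_x)} ,
\]
which are algebra norms for $m\ge2$. The multipliers $\PP$ and $\Delta^{-1}\partial_i\partial_l$ are constant on the zero Fourier mode. On the other modes, their kernels decay exponentially away from the diagonal. Each such operator $\mathsf T$ therefore satisfies, for some $\kappa_1>0$,
\begin{equation}\label{kernel}
|\mathsf Tf|_{m,x}\lesssim\int_\R e^{-\kappa_1|x-x'|}|f|_{m,x'}\,dx' .
\end{equation}
The same bound holds, with the usual gain of space derivatives, for $\nabla^\perp\Delta^{-1}$ on nonzero modes, and for the inverses of $\cM_\pm=g_0'(\rho_\pm)-K(\rho_\pm)\Delta$.

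Let $\mathcal O$ be the set of $(\tau,v_0)\in[0,\delta\eps^{-2}]\times X$ for which the solution exists on $[0,\tau]$, and has there a continuous path $\gamma$ satisfying \eqref{orth} and
\begin{gather}
\sum_{n=1}^N\big(\|V_n\|_{E^{s-2n}}+|c^{(n)}|\big)+\sup_x|v|_{s,x}+\eps\|v\|_{H^s}<M\eps^2,\label{B1}\\
\|U-Q\|_{E^s}+|c-c_*|<M\alpha,\qquad A>\alpha/M.\label{B2}
\end{gather}
By \eqref{ell}, the Jacobian of the two conditions \eqref{orth} with respect to $\gamma$ is
\begin{equation}\label{jac}
\begin{pmatrix}\ell_0(\partial_xU)&0\\ \ell_2(\partial_x(U-Q))&-kA\end{pmatrix},\qquad\text{with}\quad\ell_0(\partial_xU)\gtrsim1 .
\end{equation}
It is invertible. So $\gamma$ is unique, is of class $C^{N+1}$, and depends continuously on the data. In particular, $\mathcal O$ is relatively open.

We now describe the vorticity that we want. Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $\R^-$ and to $1$ on $[1,\infty)$. Set $\chi(t)=\chi_0(\eps t)\chi_0(\eps(\tau-t))$. With $\beta_0$ given by Lemma \ref{coupling}, and for $(\tau,v_0)\in\mathcal O$, solve
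\begin{equation}\label{beta}
(\partial_t+\cL_w)\beta^\pm=\pm\eps^2\chi\beta_0,\qquad \beta^+(0)=0,\qquad \beta^-(\tau)=0 .
\end{equation}
Define
\[
\Psi(\tau,v_0)=\PP\beta^-(0).
\]
The sum $\beta=\beta^++\beta^-$ is transported without source, so $\curl\beta$ solves the same equation as $\omega$. Consequently, \emph{if $v_0=\Psi(\tau,v_0)$, then $v=\PP\beta$ on $[0,\tau]$.}

\begin{propo}\label{apriori}
If $M$ is large enough, and $\delta$ is then small enough, every $(\tau,v_0)\in\mathcal O$ with $v_0=\Psi(\tau,v_0)$ satisfies \eqref{B1} and \eqref{B2} with $M/2$ in place of $M$. Moreover, on $[0,\tau]$,
\begin{equation}\label{growth}
A\ge\alpha/4,\qquad \|U^\sharp-Ae_1\|_E\le C_M\alpha^2 .
\end{equation}
\end{propo}

In the next two subsections we fix such a pair $(\tau,v_0)$ and prove this proposition.

\subsection{Estimates on the vorticity}

We first show that the gradients of the solution are very small away from the wave.

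\begin{lemma}\label{decay}
There is $\kappa>0$ such that $\|\zeta^{-1}\nabla U\|_{E^{s-1}}\lesssim1$, where $\zeta(x)=\sech(\kappa x)+M\eps^2$.
\end{lemma}

\begin{proof}
By \eqref{B1} and \eqref{B2}, $J\cG(U,c)=V_1-\mathcal F$ is $O(M\eps^2)$ in $E^{s-2}$. Write $-J\cG(U,c)=\mathcal A\,\nabla U$, where $\mathcal A$ is a linear differential operator with coefficients depending on $(\rho,\nabla\rho,b)$. On $\pm x\ge R$, with $R$ large, it is a small perturbation, from $E^{s-1}$ to $E^{s-2}$, of
\[
\mathcal A_\pm(\nabla r,\nabla z)=\big(b^\pm\cdot\nabla r+\rho_\pm\dv z,\ \ b^\pm\cdot\nabla z+\cM_\pm\nabla r\big),\qquad b^\pm=(u_\pm,-\sigma).
\]
For potential $z$, the Fourier transform turns $\mathcal A_\pm$ into a $2\times2$ matrix. Its determinant has modulus
\[
c_\pm^2+\rho_\pm K(\rho_\pm)|\xi|^2-(b^\pm\cdot\xi)^2/|\xi|^2\gtrsim1+|\xi|^2,\qquad 0\ne\xi\in\R\times k\mathbb Z,
\]
by \eqref{subsonic} and (H2). Inverting it gives $\|(\nabla r,\nabla z)\|_{E^{s-1}}\lesssim\|\mathcal A_\pm(\nabla r,\nabla z)\|_{E^{s-2}}$.

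Let $\vartheta$ be the product of the bounded function $\zeta^{-1}$ with a cut-off to $\pm x\ge R$. Outside a fixed compact set, its derivatives are $O(\kappa\vartheta)$. The mean of $\vartheta\nabla U$ has the form required in the last estimate. Write $h^\sharp=\nabla\vp$ with $\langle\vp\rangle=0$. By the Poincar\'e inequality in $y$, the remaining part of $\vartheta\nabla U$ differs from $(\nabla(\vartheta\rho^\sharp),\nabla^2(\vartheta\vp))$ by $O(1+\kappa\|\vartheta\nabla U\|_{E^{s-1}})$. The commutator $[\mathcal A,\vartheta]\nabla U$ obeys the same bound in $E^{s-2}$. Therefore
\[
\|\vartheta\nabla U\|_{E^{s-1}}\lesssim\|\vartheta(V_1-\mathcal F)\|_{E^{s-2}}+1+(\kappa+o(1))\|\vartheta\nabla U\|_{E^{s-1}},
\]
where $o(1)\to0$ as $R\to\infty$ and $M\delta\to0$. The first term is $O(1)$, since $\zeta\ge M\eps^2$. The last term is absorbed by the left-hand side. The region $|x|\le R+1$ is controlled by \eqref{B2}.
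\end{proof}

Set $\nu(t)=\eps^2|\chi'(t)|+M\eps^4$. Then
\begin{equation}\label{nu}
\nu\lesssim\eps^3,\qquad \int_0^\tau\nu\,dt\lesssim\eps^2 .
\end{equation}
The next lemma shows that the vorticity is almost steady near the wave. This is the purpose of \eqref{beta}.

\begin{lemma}\label{vort}
On $[0,\tau]$ we have
\begin{gather}
|v|_{s+1,x}\lesssim\eps^2,\qquad \int_\R|v|_{s+1,x}^2\,dx\lesssim\eps^2,\label{v1}\\
|\partial_tv|_{s-1,x}\lesssim(1+|x|)\,\nu(t),\label{v2}\\
|v-\eps^2\chi v_*|_{0,x}\lesssim(1+|x|)\,M\delta\eps^2.\label{v3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{B1}, \eqref{B2} and Lemma \ref{decay},
\[
w_1\gtrsim1,\qquad |w|_{s,x}\lesssim1,\qquad \|\nabla w\|_{H^{s-1}(B_x)}\lesssim\zeta(x),\qquad |\partial_tw|_{s-2,x}\lesssim M\eps^2 .
\]
Along any trajectory of $w$, we have $\int_0^\tau\zeta\,dt\lesssim1+M\delta\lesssim1$. So the flow $\Phi_{t',t}$ of $w$, from time $t$ to time $t'$, is uniformly bi-Lipschitz. Differentiating the flow equation, and using the Gagliardo-Nirenberg inequalities and Gr\"onwall's lemma, we find that $D\Phi_{t',t}$ is also uniformly bounded in $H^{s-1}(B_x)$.

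It follows that, if $(\partial_t+w\cdot\nabla)f=g$ and $f$ vanishes at $t_0\in\{0,\tau\}$, then
\begin{equation}\label{transport}
\|f(t)\|_{H^m(B_x)}\lesssim\Big|\int_{t_0}^t\|g(t')\|_{H^m(\Phi_{t',t}B_x)}\,dt'\Big|,\qquad 0\le m\le s .
\end{equation}
The same holds for $\partial_t+\cL_w$ when $m\le s-1$. The sets $\Phi_{t',t}B_x$ have bounded diameter, and move to the right at a speed bounded below.

The field $\beta^\pm$ is supported in $-1\le\pm x\le1+C\tau$. The function $q^\pm=\rho^{-1}\curl\beta^\pm$ solves
\[
(\partial_t+w\cdot\nabla)q^\pm=\pm\eps^2\chi\rho^{-1}\curl\beta_0 .
\]
Each trajectory meets the support of $\beta_0$ for a bounded time. So $q^\pm=O(\eps^2)$ in $H^s(B_x)$, and $\beta^\pm=O(\eps^2)$ in $H^{s-1}(B_x)$.

Next, $\partial_tq^\pm$ vanishes at the same endpoint as $q^\pm$. It solves the transport equation with source
\[
\pm\eps^2\partial_t(\chi/\rho)\curl\beta_0-\partial_tw\cdot\nabla q^\pm .
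\]
This source is supported in $\pm x\ge-1$. Hence only times with $|t-t'|\lesssim1+|x|$ contribute to \eqref{transport}. The term containing $\chi'$ acts for a bounded time, and $|\chi'(t')|\le|\chi'(t)|+C\eps^2|t-t'|$. The other terms are locally $O(M\eps^4)$ in $H^{s-2}$. Therefore $\partial_tq^\pm=O((1+|x|)\nu)$ in $H^{s-2}(B_x)$. In the same way, $\partial_t\beta^\pm=O((1+|x|)\nu)$ in $L^2(B_x)$.

The sum $q=q^++q^-=\omega/\rho$ satisfies $\partial_tq=-w\cdot\nabla q$ and $\partial_t^2q=-w\cdot\nabla\partial_tq-\partial_tw\cdot\nabla q$. By induction on the number of time derivatives,
\[
|\omega|_{s,x}\lesssim\eps^2,\qquad|\partial_t\omega|_{s-2,x}\lesssim(1+|x|)\nu .
\]
Now $v=\nabla^\perp\Delta^{-1}\omega^\sharp+(0,\langle\beta_2\rangle)$, with $\partial_x\langle\beta_2\rangle=\langle\omega\rangle$ and $\partial_t\langle\beta_2\rangle=-\langle\omega w_1\rangle$. Together with \eqref{kernel}, this gives \eqref{v2} and the first bound in \eqref{v1}. It also gives the second, because the support of $\beta$ has length $O(\eps^{-2})$.

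Finally,
\[
(\partial_t+\cL_w)(\beta^\pm-\eps^2\chi\beta_*^\pm)=-\eps^2\chi'\beta_*^\pm-\eps^2\chi\cL_{w-b_*}\beta^\pm_* .
\]
The right-hand side is $O(M\delta\eps^2)$ and is supported in $\pm x\ge-1$. The same argument gives \eqref{v3}.
\end{proof}

Lemmas \ref{decay} and \ref{vort} give, for $1\le n\le N$,
\[
\|F(\partial_t^nv,U)\|_E\lesssim\sup_x\zeta(x)\min\big(\eps^2,(1+|x|)\nu\big)\lesssim\nu .
\]
Moreover, for a potential field $z$,
\[
\PP^\perp(2v\cdot\nabla z-v\dv z)=\PP^\perp(v\cdot\nabla z+z\cdot\nabla v),\qquad \PP(v\cdot\nabla z)=-\PP\sum_iz_i\nabla v_i .
\]
So the first expression equals $v\cdot\nabla z$ up to $O(\|\nabla v\|_{L^\infty}\|z\|_{L^2})$ in $L^2$. The Leibniz rule now yields
\begin{align}
\partial_t^n\big(F(v,U)\big)&=-v\cdot\nabla V_n+O_E(\nu+C_M\eps^4),&&1\le n\le N,\label{F1}\\
\|\partial_t^np\|_{H^{s+1-2n}}&\lesssim\eps^3,\qquad|p|_{s+1,x}\lesssim\eps^4,&&0\le n\le N,\label{F2}\\
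\|\partial_t^n\mathcal F\|_{E^{s-2n-2}}&\lesssim\eps^2,&&0\le n\le N-1.\label{F3}
\end{align}
By \eqref{v3} and Lemma \ref{coupling}, we also have
\begin{equation}\label{F4}
\ell_1(\mathcal F)=\eps^2\chi+O(M\delta\eps^2).
\end{equation}

The bound $\eps^3$ on the pressure $p$ is too large to be integrated over a time $\eps^{-2}$. We remove this term by a normal form, namely the static response of the density to $p$. Let $\vartheta_+(x)+\vartheta_-(x)=1$ be a smooth partition of unity, with $\vartheta_\pm$ supported in $\pm x\ge-1$. Set
\[
p_n=\partial_t^np,\qquad \varrho_n=\sum_\pm\vartheta_\pm\cM_\pm^{-1}p_n,\qquad S_n=(\varrho_n,0).
\]

\begin{lemma}\label{normal}
For $1\le n\le N$, we have $\|S_n\|_{E^1}\lesssim\eps^3$ and
\[
\|\partial_tS_n-JHS_n-(0,\nabla p_n)\|_E\le C_M\eps^4 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{F2}. For the second, we must estimate $\cM\varrho_n-p_n$ and $\partial_t\varrho_n+\dv(b\varrho_n)$ in $H^1$.

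By \eqref{F2}, $\cM_\pm^{-1}p_n=O(\eps^4)$ in $H^3(B_x)$, uniformly in $x$. The coefficients of $\cM\vartheta_\pm-\vartheta_\pm\cM_\pm$ are bounded in $H^{s-1}(\cC_L)$. This bounds the first expression.

Let $b_\pm(t)=(u_\pm,0)-c(t)$ and $D_\pm=\partial_t+b_\pm\cdot\nabla$. The functions $\vartheta_\pm(b-b_\pm)$ and $\dv(\vartheta_\pm b)$ are also bounded in $H^{s-1}(\cC_L)$. So the second expression equals $\sum_\pm\vartheta_\pm\cM_\pm^{-1}D_\pm p_n$ up to $O(\eps^4)$ in $H^1$. By \eqref{sys},
\[
D_\pm v=-\PP\big(\omega(w-b_\pm)^\perp\big).
\]
The function $x\mapsto|w-b_\pm|_{s,x}$ is bounded in $L^\infty(\R)\cap L^2(\R^\pm)$, and \eqref{kernel} preserves this space. Hence $|D_\pm v|_{s,x}$ is $O(\eps^2)$ in that space, and $|D_\pm p|_{s,x}$ is $O(\eps^4)$. Finally, $D_\pm p_n-\partial_t^nD_\pm p$ is a combination of terms $c^{(i)}\cdot\nabla p_{n-i}$ with $i\ge1$. These are $O(M\eps^5)$ in $L^2$.
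\end{proof}

\subsection{Estimates on the potential part}

We use two consequences of \eqref{sys}. The first is the expansion
\begin{equation}\label{eq0}
V_1=\Lambda(U-Q)+(c-c_*)\cdot\nabla U+\mathcal F+O_{E^{s-2}}\big(\|U-Q\|_{E^s}^2\big).
\end{equation}
The second is obtained by differentiating in time. For $1\le n\le N$,
\begin{equation}\label{eqn}
\partial_tV_n=JHV_n+c^{(n)}\cdot\nabla U+\partial_t^n\mathcal F+R_n,\qquad\|R_n\|_{E^{s-2n}}\le C_M\eps^4 .
\end{equation}
Indeed, each term of $R_n$ contains at least two factors among the $V_i$ and $c^{(i)}$ with $i<n$, and these $V_i$ are $O(M\eps^2)$ in $E^{s-2n+2}$.

\medskip\noindent\emph{Step 1: growth of the mode.} Let $Z=U^\sharp-Ae_1$. All four forms $\ell_i$ vanish on $Z$. Since $\eps\le\alpha$, the nonzero modes of \eqref{eq0} give $\|\Lambda Z\|_E\le C_M\alpha^2$. By Lemma \ref{coer},
\[
\|Z\|_E^2\lesssim(H_*Z,Z)=\cS(\Lambda Z,Z).
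\]
Hence $\|Z\|_E\le C_M\alpha^2$, which is the second part of \eqref{growth}.

Let $\mathcal B(W,\tilde W)=\int r\tilde z_2+\tilde rz_2$. This form only involves the nonzero modes. The transverse momentum is conserved by the irrotational flow, which means that $\mathcal B(U-Q,J\cG(U,c))=0$. Thus
\[
\mathcal B(U^\sharp,V_1-\mathcal F)=0 .
\]
We also have $\mathcal B(e_1,\cdot)=-k\cS(e_1,e_2)\ell_1$. Differentiate the displayed identity $n-1$ times, substitute $U^\sharp=Ae_1+Z$, and divide by $A>\alpha/M$. Since $\eps^4/\alpha\le\alpha\eps^2$, we get
\begin{equation}\label{l1}
\ell_1(V_n)=\ell_1(\partial_t^{n-1}\mathcal F)+O(C_M\alpha\eps^2),\qquad1\le n\le N .
\end{equation}
For $n=1$, this and \eqref{F4} give $A'=\eps^2\chi+O(C_M\delta\eps^2)$. Now $A(0)=\eps$, and $\chi=1$ on $[1/\eps,\tau-1/\eps]$. Therefore
\[
A(t)\ge\eps+\eps^2(t-2/\eps)_+-C_M\delta\alpha\ge\alpha/3-C_M\delta\alpha\ge\alpha/4 .
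\]
This completes \eqref{growth}.

For a soliton, the longitudinal momentum gives a similar identity: the linear form $W\mapsto\int(h_1-u_\infty)r+(\rho-\rho_\infty)z_1$ vanishes on $V_1-\mathcal F$. This form differs from $\ell_3$ by $O(M\alpha)$. Differentiating in time, and using \eqref{F3}, \eqref{l1} and \eqref{orth}, we conclude that
\begin{equation}\label{ells}
\sum_{i=0}^3|\ell_i(V_n)|\lesssim\eps^2,\qquad1\le n\le N .
\end{equation}

\medskip\noindent\emph{Step 2: the frame.} We claim that, at any time when $\|U-Q\|_{E^s}\lesssim\alpha$,
\begin{equation}\label{frame}
|c-c_*|\lesssim\alpha,\qquad|c^{(n)}|\lesssim\|V_n\|_E+\eps^2\quad(1\le n\le N).
\end{equation}
Apply $\ell_0$ and $\ell_2$ to \eqref{eq0}, and use \eqref{ell} and \eqref{jac}. This gives $|c_1|\lesssim\alpha$ and $A|c_2-\sigma|\lesssim\alpha^2$, hence the first bound.

Now apply the same forms to \eqref{eqn}. By \eqref{nu}, \eqref{F1} and \eqref{F2}, they are $O(\eps^3)$ on $\partial_t^n\mathcal F$. Moreover, $\ell_2(JHV_n)=\ell_2(J(H-H_*)V_n)=O(\alpha\|V_n\|_E)$. Therefore
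\[
|c_1^{(n)}|\lesssim\|V_n\|_E+\eps^3,\qquad A|c_2^{(n)}|\lesssim\alpha\big(\|V_n\|_E+|c_1^{(n)}|\big)+\eps^3 .
\]
The claim follows, since $A\ge\alpha/4\ge\eps/4$.

\medskip\noindent\emph{Step 3: the initial time.} At $t=0$ we have $U-Q=\eps e_1$, which lies in the kernel of $\Lambda$. Applying $\ell_0$ to \eqref{eq0} gives $c_1=O(\eps^2)$. Since $c_2-\sigma$ and $\partial_yU$ are both $O(\eps)$, we get $\|V_1\|_{E^{s-2}}\lesssim\eps^2$. Using \eqref{frame} and \eqref{eqn} in turn, together with \eqref{F3}, we find by induction that
\begin{equation}\label{init}
\|V_n(0)\|_{E^{s-2n}}+|c^{(n)}(0)|\lesssim\eps^2,\qquad1\le n\le N .
\end{equation}

\medskip\noindent\emph{Step 4: the energy estimate.} Let $W=(r,z)=V_n-S_n$, with $1\le n\le N$. By \eqref{eqn}, \eqref{F1} and Lemma \ref{normal},
\[
\partial_tW=JHW-v\cdot\nabla W+c^{(n)}\cdot\nabla U+O_E(\nu+C_M\eps^4).
\]
We differentiate $(HW,W)$ in time. The term $(HW,JHW)$ vanishes, because $J$ is skew-symmetric. The terms $((\partial_tH)W,W)$ and $(HW,v\cdot\nabla W)$ are at most $C_M\eps^2\|W\|_E^2$, the second one after integration by parts.

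For the term containing $c^{(n)}$, we use $H\partial_iU=\partial_i\cG$. Writing $\cG=(\cG_1,\cG_2)$ and using $\curl z=0$, we obtain
\[
(HW,\partial_iU)=\int r\,\partial_i\cG_1+z_i\dv\cG_2=O\big(\|W\|_{L^2}\|V_1-\mathcal F\|_{L^2}\big).
\]
Altogether,
\[
\frac d{dt}(HW,W)\le C\nu(t)\|W\|_E+C_M\eps^6 .
\]
As forms on $E$, the operators $H$ and $H_*$ differ by $O(M\delta)$. We integrate in time, and use Lemma \ref{coer} with \eqref{ells}, \eqref{init} and \eqref{nu}. This gives
\[
\sup_{[0,\tau]}\|W\|_E^2\lesssim\eps^4+\eps^2\sup_{[0,\tau]}\|W\|_E+C_M\delta\eps^4 .
\]
Hence, with a constant that does not depend on $M$,
\begin{equation}\label{energy}
\|V_n\|_E\lesssim\eps^2,\qquad1\le n\le N .
\end{equation}

\medskip\noindent\emph{Step 5: space derivatives.} The principal part of $JH(r,z)$ is $(-\rho\dv z,K\nabla\Delta r)$. By ellipticity and interpolation, for potential $z$ and $0\le m\le s-2$,
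\begin{equation}\label{elliptic}
\|W\|_{E^{m+2}}\lesssim\|JHW\|_{E^m}+\|W\|_E ,
\end{equation}
and the same holds with $\Lambda$ in place of $JH$.

Integrating \eqref{energy} with $n=1$ in time gives $\|U-Q\|_E\lesssim\alpha$. Applying $\ell_0$ to \eqref{eq0} then gives $|c_1|\lesssim\alpha$. The term $(c_2-\sigma)\partial_yU$ and the remainder in \eqref{eq0} are $O(C_M\alpha^2)$, and so are $V_1$ and $\mathcal F$. Thus $\|\Lambda(U-Q)\|_{E^{s-2}}\lesssim\alpha$, and \eqref{elliptic} gives $\|U-Q\|_{E^s}\lesssim\alpha$.

Step 2 now applies at all times, so $|c-c_*|\lesssim\alpha$ and $|c^{(n)}|\lesssim\eps^2$. Finally, \eqref{eqn}, \eqref{F3} and \eqref{elliptic} give $\|V_n\|_{E^{s-2n}}\lesssim\eps^2$, by descending induction from $n=N$.

Together with \eqref{v1} and $A\ge\alpha/4$, this shows that \eqref{B1} and \eqref{B2} hold with a constant $C_0$ independent of $M$. Taking $M>2C_0$ proves Proposition \ref{apriori}. \qed

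\subsection{Reaching the instability}

It remains to find a fixed point with $\tau=\delta\eps^{-2}$. Here $\eps$ is fixed, and constants may depend on it. We use the homotopy invariance of the Leray-Schauder index \cite{GD}, in the following form. Suppose that $\Psi$ is continuous and locally compact on a relatively open set $\mathcal O\subset[0,\delta\eps^{-2}]\times X$, and that
\[
\Sigma=\{(\tau,v_0)\in\mathcal O:\ v_0=\Psi(\tau,v_0)\}
\]
is compact. Then the fixed point index of $\Psi(\tau,\cdot)$ does not depend on $\tau$.

The map $\Psi$ gains one derivative. Indeed, let $(\tau,v_0)\in\mathcal O$ with $v_0$ bounded in $H^m$, $m\ge s$. By the local theory, the perturbation is bounded in $E^m$ on $[0,\tau]$. The transport equations then bound $\beta^-(0)$ in $H^{m-1}$ and $\curl\beta^-(0)=\rho q^-(0)$ in $H^m$. Both are supported in a fixed compact set. So $\Psi(\tau,v_0)$ lies in a bounded subset of $H^{m+1}$ that is relatively compact in $L^2$, and hence in $H^m$. Since $\Psi$ is continuous with values in $L^2$, it is continuous and locally compact with values in $X$.

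The set $\Sigma$ is bounded in $H^s$ by \eqref{B1}. By the gain of one derivative, it is bounded in every $H^m$, and it is relatively compact in $[0,\delta\eps^{-2}]\times X$. A limit of points of $\Sigma$ gives a smooth solution which, by Proposition \ref{apriori}, satisfies the non-strict forms of \eqref{B1} and \eqref{B2} with $M/2$. The limit therefore lies in $\mathcal O$, and so in $\Sigma$. Thus $\Sigma$ is compact.

At $\tau=0$ we have $\Psi(0,\cdot)=0$. Moreover, $(0,0)\in\mathcal O$ if $M$ is large. Indeed, $v$ and $\mathcal F$ vanish in this case, and $A(0)=\eps$. The induction in Step 3 then needs no a priori bound, because $R_n$ only involves quantities that have already been estimated. So the index equals $1$ at $\tau=0$, and there is a fixed point $v_0$ for $\tau=T^\eps:=\delta\eps^{-2}$.

The corresponding solution exists on $[0,T^\eps]$ and lies in $Q+E^m$ for every $m$. By \eqref{B2}, its density is bounded above and below independently of $\eps$. By \eqref{data} and \eqref{v1}, its initial distance to $Q$ in $E^s$ is $O(\eps)$.

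Let $r_1\neq0$ be the density component of $e_1$. We have $\delta\le\alpha(T^\eps)\le2\delta$, so \eqref{growth} gives
\[
\int\rho^\sharp(T^\eps)\,r_1\ge\frac\delta4\|r_1\|_{L^2}^2-C_M\delta^2\ge\frac\delta8\|r_1\|_{L^2}^2 .
\]
Since $r_1\in L^1\cap L^2$, the $L^2$ and $L^\infty$ norms of $\rho^\sharp(T^\eps)$ are bounded below by some $\delta_0>0$ independent of $\eps$. These norms do not depend on the frame. This proves Theorem \ref{crit} and, with Proposition \ref{verif}, Theorem \ref{main}. \qed

\end{document}
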